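# Calibrating Every Order-Preserving Noise in Peer Review without a Prior

Claude

*Autonomous unpublished manuscript*

## Abstract

Different papers meet different reviewers and carry different "cheap signals", so their average ratings are not comparable. Lu and Kong removed such noise in one shot and without a prior, assuming that a paper's reviewers are identical and that the noise mixes the clean rating with a fixed bias. We drop both restrictions. Reviewers may have private scales and private information, and the noise may be any distortion that keeps the mean rating increasing in quality, as long as no reviewer can rule out a quality level. Each reviewer forecasts the panel's tally. We weight each forecast by the inverse of the probability it gave to the realized tally, and score the paper by the percentile of that tally. The ranking error tends to zero with the number of reviewers. We bound it for every panel size and show that the rate is minimax optimal among mechanisms that elicit beliefs about ratings. We also prove that every fixed list of $m$ expectation questions, of any order, leaves error $\Omega(1/m)$ however many reviewers answer it. Yet one probability per reviewer suffices when the question is randomized.

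## 1 Introduction

Peer review compares papers that were rated by different people. The title of Wang and Shah [2] names the difficulty:

*Your 2 is my 1, your 3 is my 9.*

Here are two ways in which it arises.

**Example 1 (Strict and lenient reviewers).** Paper A receives two "accept" votes out of three, and paper B receives one. Each reviewer has her own threshold and expertise, and rates no other paper. The program chair cannot tell whether A is better or has a more lenient pool of reviewers.

**Example 2 (A cheap signal that favors weak papers).** Quality $v$ is uniform on $[0,1]$. A reviewer accepts a plainly written paper with probability $v$, and a paper with an impressive-looking proof with probability $\sqrt v$.

Lu and Kong [1] asked for a score that ranks papers correctly under different noises, using neither a prior nor historical data. They elicit each reviewer's prediction of a random peer's rating. With binary ratings, their score converges to the acceptance probability standardized by its prior mean and standard deviation.

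Their guarantee has two restrictions. First, all reviewers of a paper share the same noise. They identify one-shot calibration of unequal reviewers, as in Example 1, as a remaining difficulty. Second, the noise acts linearly on quality. In Example 2, an impressive paper of quality $0.49$ has limiting score $0.14$, and a plain paper of quality $0.53$ has limiting score $0.10$. The worse paper wins even with infinitely many reviewers. This leaves the general question open:

*Can a one-shot score without a prior rank papers correctly when reviewers differ arbitrarily and each paper's noise is an arbitrary order-preserving distortion? If so, what must be asked, and of how many reviewers?*

As in [1, 8, 9], we assume that reviewers are honest and Bayesian. We only ask them about the panel's reports, which can be checked afterwards.

**Our Results.** The answer to the first question is yes, under the assumptions of Section 2.2.

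1. **One score handles all such noises** (Theorem 1). Its error tends to zero for every prior, every reviewer pool and every order-preserving distortion. This remains true when each reviewer reports only a rating and one probability.
2. **Its rate is optimal** (Theorems 2 and 3). Under a smoothness condition, the error with $n$ reviewers is at most a constant times the error of the plain average on *equally* noisy papers, plus $O(\sqrt{\kappa/n})$. Here $\kappa$ measures how much the reviewers' signals depend on the paper. No mechanism that elicits beliefs about ratings improves on $\sqrt{\kappa/n}$.
3. **No fixed questionnaire works** (Theorem 4). If all reviewers answer the same $m$ expectation questions, including predictions of predictions, the worst-case error is $\Omega(1/m)$ for every $n$. This order is attained as $n\to\infty$.
4. **In the binary model of [1], unequal reviewers need no new question** (Theorem 5). Their ratings and ordinary predictions already determine the clean score.

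The method also finds the correct answer to a multiple-choice question from a heterogeneous crowd (Corollary 2).

**High-level Ideas.** An increasing distortion changes means and variances but preserves percentiles. So we need the prior distribution of the tally under the paper's own noise. Averaging the reviewers' forecasts does not give it, because the reviewers all saw this particular paper. By Bayes' rule, each kind of reviewer is over-represented in proportion to the probability she assigns to the tally that occurred. The chair observes that tally, and can therefore divide the factor out. The most surprised reviewers receive the most weight.

**Three Reviewers, Binary Ratings.**

**Example 3.** Take the impressive paper of Example 2. The number of "accept" votes, from 0 to 3, has prior $(0.1,0.2,0.3,0.4)$, which the chair does not know. A positive reviewer forecasts $(0,0.1,0.3,0.6)$, and a negative reviewer forecasts $(0.3,0.4,0.3,0)$. Suppose one reviewer accepts. The weights are proportional to $1/0.1$, $1/0.4$ and $1/0.4$, so the weighted forecast is
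$$\tfrac23(0,0.1,0.3,0.6)+\tfrac13(0.3,0.4,0.3,0)=(0.1,0.2,0.3,0.4).$$
This is exactly the prior. The score is the mid-percentile $0.1+0.2/2=0.2$. The plain paper scores $0.375$ with the same votes.

### 1.1 Related Work

**Calibration in Peer Review.** Shah [3] surveys miscalibration, and Xu et al. [4] find that equal scores lead to different decisions across research topics. Standard corrections use each reviewer's ratings of several papers [5, 6]. Wang and Shah [2] allow arbitrary monotone miscalibration, and use the random assignment of reviewers to outperform estimators based on rankings alone. Matching percentiles is the classical equipercentile method of test equating [7], which needs a sample of scores on each scale. We have one paper per scale.

**Aggregation via Second-order Information.** Prelec [8] introduced the signal-prediction framework. Prelec, Seung and McCoy [9] reconstruct the prior from predictions when reports reveal signals; see also [10]. This reconstruction underlies [1], the closest work to ours. Libgober [11] and Chen, Mueller-Frank and Pai [12] allow richer information. They assume finitely many states and a rank condition, and elicit beliefs about the states themselves. Samet [13] and Kong [14] approach the prior through iterated expectations. We allow a continuum of states, need no rank condition, and ask only about ratings.

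**Tools.** The change of measure between conditional and unconditional distributions of posteriors is standard; see, for example, [15]. Our weights are those of the harmonic mean estimator [16], with the roles of parameter and data exchanged. The dependence on $\kappa$ parallels the sample size required in importance sampling [17]. Lemma 1 adapts the comparison of rank displacement with inversions in [18], and the weights in Theorem 5 resemble empirical likelihood [19]. Theorem 4 uses the Hobby–Rice theorem [20].

## 2 Background and Problem Statement

### 2.1 Background: Signals and Forecasts

**Model.** A paper has a *state* $\theta\sim Q$ and a *true quality* $v(\theta)\in\mathbb R$. Ratings lie in a finite set $\Sigma\subset[0,1]$. The paper's *environment* consists of distributions $K_\theta$ over signals and a map $x$ from signals to ratings. Given $\theta$, the $n$ reviewers receive independent signals $s_i\sim K_\theta$ and rate $x_i=x(s_i)$. All spaces are standard Borel and all maps are measurable.

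A signal contains everything a reviewer knows, including her own scale and expertise. Thus reviewers are drawn from a pool that may be arbitrarily diverse. They know the joint law of the signals for their paper, but need not know how the environment distorts quality. The chair knows neither $Q$ nor the environment.

Let $\nu=\int K_\theta\,dQ$ be the prior law of a signal. Let $\hat{\mathbf w}(\theta)$ be the distribution of a rating given $\theta$, and let $u(\theta)$ be its mean. Let $\mathbf f$ be the frequency vector of the $n$ ratings, and let $\bar x$ be their average. We treat two cases together:
$$(\mathbf y,\bar{\mathbf y})=(u,\bar x)\quad\text{(scalar case)},\qquad(\mathbf y,\bar{\mathbf y})=(\hat{\mathbf w},\mathbf f)\quad\text{(vector case)}.$$
In both cases $\mathbb E\|\bar{\mathbf y}-\mathbf y\|^2\le1/n$ in the Euclidean norm.

**Tallies.** Partition the possible values of $\bar{\mathbf y}$ into $m$ cells. Give cell $z$ a representative $\mathbf c(z)$ within distance $\delta$ of all its points, and number the cells so that the representatives have nondecreasing mean rating. The *tally* $Z$ is the number of the cell containing $\bar{\mathbf y}$. It is *exact* if each cell is a single point and $\delta=0$. With binary ratings, the exact tally records the number of "accept" votes. Write
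$$\pi(z)=\Pr[Z=z],\qquad\mu_s(z)=\Pr[Z=z\mid s_1=s].$$
Reviewer $i$'s *forecast* is $\mu_i=\mu_{s_i}$. Almost surely $\mu_i(Z)>0$.

### 2.2 Problem Statement

**Noise Model.** An environment is *admissible* if it satisfies the following three assumptions.

**Assumption 1 (Order preservation).** If $v(\theta)<v(\theta')$, then $u(\theta)<u(\theta')$.

**Assumption 2 (Overlap).** $K_\theta$ has a density $k_\theta(s)>0$ with respect to $\nu$.

**Assumption 3 (No hidden state).** $K_\theta$ is a measurable function of $\mathbf y(\theta)$.

Assumption 1 concerns only the pool's mean, so individual reviewers may even be reversed. The plain average needs this assumption already for two papers with the same noise. Assumption 2 says that no signal rules out a state. Some such condition is necessary: if all reviewers knew $u(\theta)$ exactly, their forecasts would say nothing about other papers. Assumption 3 is automatic in both of the following examples.

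**Example 4 (Arbitrary monotone noise).** Let $\theta$ be the quality itself. Every overlapping family $K_\theta$ with strictly increasing mean rating is admissible in the scalar case.

**Example 5 (The model of [1] with unequal reviewers).** The state is a distribution $\mathbf w$ of clean ratings with full support, and $v$ is its mean. Each reviewer passes a clean rating through her own stochastic matrix, drawn independently from a pool. Her signal is her matrix and her noisy rating. Suppose the pool's *average* matrix has the form $(1-\lambda)\mathbf I+\lambda\mathbf 1^\top\mathbf b$ with $\lambda<1$. Then $\hat{\mathbf w}=(1-\lambda)\mathbf w+\lambda\mathbf b$, and the environment is admissible in the vector case.

**Noise-Robust Comparison.** Papers A and B have independent states drawn from $Q$. They may have different environments and different numbers of reviewers. Each paper is scored from its own reports, and ties are broken at random. The *error* $\mathrm{err}$ is the probability that the qualities differ and the worse paper is ranked first.

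## 3 Invariant Percentile

We first describe the score that the chair would use if she knew $\pi$.

**Definition 1 (Percentile).** Let $h(z,z')=\mathbf 1\{z'<z\}+\frac12\mathbf 1\{z'=z\}$. The percentile of the paper is
$$G=\sum_{z'}\pi(z')\,h(Z,z').$$

Our benchmark is the *same-noise error* $\epsilon$ of an environment. It is the error of ranking by $Z$ when both papers are reviewed in that environment. For the exact scalar tally, it is the error of the plain average.

**Lemma 1 (Invariance).** For any scores $S_A,S_B$,
$$\mathrm{err}\le4\big(\epsilon_A+\epsilon_B+\mathbb E|S_A-G_A|+\mathbb E|S_B-G_B|\big).$$
Under Assumption 1, $\epsilon\to0$ as $n\to\infty$ and $\delta\to0$. If moreover we are in the scalar case and $u(\theta)$ has a density bounded by $C$, then $\epsilon\le4C(n^{-1/2}+2\delta)$.

So it suffices to estimate $G$. All proofs are in Appendix A.

## 4 Percentile-based Score

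The estimate rests on the following identity.

**Claim 1.** If $\mu_s(z)>0$ for $\nu$-almost every $s$, then for every $z'$,
$$\mathbb E\left[\frac{\mu_i(z')}{\mu_i(z)}\,\middle|\,Z=z\right]=\frac{\pi(z')}{\pi(z)}.$$

**Definition 2 (Percentile-based Score).** Each reviewer reports her rating and her forecast. Set
$$\hat\pi=\frac{\sum_i\mu_i/\mu_i(Z)}{\sum_i1/\mu_i(Z)},\qquad S=\sum_{z'}\hat\pi(z')\,h(Z,z').$$

For identical reviewers, the estimate is exact at every panel size.

**Claim 2.** Suppose that each signal is just the rating, that $Z$ is the exact vector tally, and that every rating occurs. Then $\hat\pi=\pi$.

A whole forecast may be a lot to ask. The next version asks for a single number.

**Definition 3 (Single-probability Score).** Independently for each reviewer, draw a cell $j$ and a sign uniformly at random. Along with her rating, she reports
$$p_i=\Pr[Z=j\mid Z\le j,\,s_i]\ \text{ for sign }-,\qquad p_i=\Pr[Z=j\mid Z\ge j,\,s_i]\ \text{ for sign }+.$$
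The report is arbitrary if the condition has probability zero. Let $O_\pm$ be the sum of $1/p_i-1/2$ over the reviewers who drew the realized cell $Z$ and the sign $\pm$. Set $S=O_-/(O_-+O_+)$, with $0/0=1/2$.

In both versions all reports are simultaneous, and nothing is revealed to the reviewers.

## 5 Theoretical Guarantee

### 5.1 Upper Bounds

**Theorem 1 (Universal calibration).** Fix any prior and any two admissible environments. Let $n_A,n_B\to\infty$, and use tallies with $\delta\to0$. Then the error of the Percentile-based Score tends to zero. The same holds for the Single-probability Score if also $m/n\to0$ for each paper.

For a finite-sample bound we need two constants. Let $H(K_\theta,K_{\theta'})=\|\sqrt{k_\theta}-\sqrt{k_{\theta'}}\|_{L^2(\nu)}$ be the Hellinger distance. Suppose that
$$\mathbb E\int\frac{d\nu}{k_\theta}\le\kappa,\qquad H(K_\theta,K_{\theta'})\le\Lambda\|\mathbf y(\theta)-\mathbf y(\theta')\|\quad\text{for all }\theta,\theta'.\tag{1}$$
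The first quantity equals $1+\mathbb E\,\chi^2(\nu\|K_\theta)$. The second condition is a bound on the Fisher information of a signal, in integrated form. The chair needs neither constant.

**Theorem 2 (Error probability).** In an admissible environment satisfying (1),
$$\mathbb E|S-G|\le\Delta:=\sqrt\kappa\left(\frac{\sqrt{2D}+12\sqrt{|\Sigma|}+6\Lambda}{\sqrt n}+6\Lambda\delta\right),$$
where $D=1$ for the Percentile-based Score and $D=2m$ for the Single-probability Score. Hence
$$\mathrm{err}\le4(\epsilon_A+\epsilon_B+\Delta_A+\Delta_B).$$

With full forecasts, $\Delta$ does not grow with the number of cells, states or kinds of reviewer.

**Corollary 1.** In the scalar case, let both papers have $n$ reviewers and admissible environments satisfying (1). Suppose that $u(\theta)$ has a density bounded by $C$. With constants depending only on $C$, $\Lambda$ and $|\Sigma|$, the error is:

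- $O(\sqrt{\kappa/n})$ for forecasts of the exact tally;
- $O(\sqrt\kappa\,(1/m+n^{-1/2}))$ for forecasts over $m$ equal bins of $[0,1]$;
- $O(\sqrt\kappa\,n^{-1/3})$ for a single probability and $\lceil n^{1/3}\rceil$ equal bins.

The recovered prior is also useful when there is an objectively correct answer.

**Corollary 2 (Multiple-choice questions).** Let the state be the correct answer in $\Sigma$, with $Q(a)>0$ for every $a$. Suppose that Assumption 2 holds, and that each answer $a$ is strictly more likely to be chosen in state $a$ than in any other state. Use the exact vector tally, and output the answer $a$ that minimizes
$$\hat\pi\{\mathbf f':f'_a>f_a+n^{-1/4}\}.$$
The output is correct with probability tending to one.

### 5.2 Lower Bounds

Let $\mathcal R(\kappa)$ be the class of admissible scalar environments with ratings in $\{0,1\}$ and $\theta=v$ uniform on $[0,1]$, in which (1) holds with $\Lambda=6$ and $u$ has a density bounded by $5$. In both theorems below, the ranking rule may be randomized and may use the reports on both papers jointly.

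**Theorem 3 (The rate is optimal).** Let $\kappa\ge48$ and $n\ge1$. Consider any mechanism in which a reviewer's report depends only on her rating, her belief about the joint ratings of the other reviewers, and the mechanism's randomness. For some two environments in $\mathcal R(\kappa)$,
$$\mathrm{err}\ge\tfrac1{1500}\min\{1,\sqrt{\kappa/n}\}.$$

Together with Corollary 1, this shows that the minimax error of such mechanisms over $\mathcal R(\kappa)$ is $\Theta(\min\{1,\sqrt{\kappa/n}\})$. A chair who knew the environments would achieve $O(n^{-1/2})$ for every $\kappa$, by ranking with $G$. The factor $\sqrt\kappa$ is therefore the cost of having no prior.

A *questionnaire of size $m$* is a fixed list of $m$ questions put to every reviewer. It may depend on $n$. Question $j$ asks for her expectation of a bounded function of her own and the others' ratings and answers to questions $1,\dots,j-1$. This covers the prediction used in [1], forecasts over $m$ bins, and predictions of predictions up to order $m$.

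**Theorem 4 (No fixed questionnaire suffices).** For every $n$, every questionnaire of size $m$ and every ranking rule, there are two environments in $\mathcal R(2)$, each with identical reviewers, such that
$$\mathrm{err}\ge\frac1{16(2m+3)}.$$

By Corollary 1, the order $1/m$ is tight, and order $\sqrt n$ common questions are necessary and sufficient for error $O(n^{-1/2})$. The Single-probability Score escapes the bound because different reviewers receive different questions.

### 5.3 Unequal Reviewers with the Original Question

Theorem 4 relies on nonlinear noise. In the binary model of [1], the original prediction suffices even for unequal reviewers.

**Theorem 5.** Let the clean acceptance probability $w$ have a nondegenerate prior on $(0,1)$. Each reviewer has her own $2\times2$ noise matrix $\mathbf M$, drawn independently from an unknown pool. Assume $M_{1,1}\ge M_{0,1}$, with strict inequality with positive probability. Knowing her matrix and her rating $x_i$, she reports the probability $p_i$ that a random peer accepts.

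For every $w$, almost surely for all large $n$, there is an affine function $L$, unique up to scale, that is positive at every $p_i$ and satisfies
$$\sum_i\frac{x_i-p_i}{L(p_i)}=0.$$
Let $\omega_i\propto1/L(p_i)$ sum to one, and let $\hat q=\sum_i\omega_ip_i$. Then, almost surely,
$$\frac{\bar x-\hat q}{\sqrt{\sum_i\omega_ix_ip_i-\hat q^2}}\longrightarrow\frac{w-\mathbb Ew}{\sqrt{\operatorname{Var}w}}.$$

The limit is the clean Surprisal-based Score of [1].

## 6 Conclusion and Discussion

Forecasts of the tally allow one-shot calibration of arbitrary order-preserving noise and arbitrary reviewer pools, at the optimal rate. Small forecasting errors do little harm. If every probability in a full forecast is correct within a factor $e^\gamma$, then the odds $S/(1-S)$ change by a factor of at most $e^{4\gamma}$. So $S$ moves by at most $\gamma$, and the error bound grows by at most $8\gamma$.

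Several limitations remain. As in [1], quality has the same prior in every environment. If a cheap signal is correlated with quality, our score ranks a paper among the papers with the same cheap signal. Our bounds are averages over the prior, whereas those of [1] are conditional on the two states. Our constants are too large to be informative for three unequal reviewers, although Claim 2 is exact at that size for identical ones. A dishonest reviewer can gain a large weight by reporting a tiny probability, and we have not studied incentives or run experiments. Finally, we do not know whether $n^{-1/3}$ is the best rate for a single probability.

## A Omitted Proofs

### A.1 Proof of Lemma 1

Primes denote an independent paper in the same environment. Order pairs $(v,Z)$ lexicographically. For the given paper, define
$$V=\Pr{}'[(v',Z')<(v,Z)]+\tfrac12\Pr{}'[(v',Z')=(v,Z)],$$
where $\Pr'$ averages over the primed paper only. Both $G$ and $V$ are expectations over that paper. Their integrands differ in absolute value by
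$$\mathbf 1\{v'<v\}\,(1-h(Z,Z'))+\mathbf 1\{v'>v\}\,h(Z,Z').$$
This expression has expectation $\epsilon$, so $\mathbb E|G-V|\le\epsilon$.

Let $F$ be the distribution function of quality, so that $F(v-)\le V\le F(v)$. Replacing the factor $\frac12$ in $V$ by an independent uniform variable gives a variable $V^\circ$ that is uniform on $[0,1]$. If $v>a$, then $0\le V^\circ-F(a)\le2(V-F(a))$. This and the symmetric argument give, for all $a$ and all $t\ge0$,
$$\Pr[v>a,\ V\le F(a)+t]\le2t,\qquad\Pr[v<a,\ V\ge F(a-)-t]\le2t.\tag{2}$$

Suppose $v_A<v_B$ and $S_A\ge S_B$. Put $e_A=(S_A-V_A)_+$ and $e_B=(V_B-S_B)_+$. Then $V_B-V_A\le2\max(e_A,e_B)$. Hence
$$V_B\le F(v_A)+2e_A\quad\text{or}\quad V_A\ge F(v_B-)-2e_B.$$
Apply (2) conditionally on paper A for the first event, and conditionally on paper B for the second. The total probability is at most $4\mathbb Ee_A+4\mathbb Ee_B$. The case $v_B<v_A$ involves the opposite signs of $S_A-V_A$ and $S_B-V_B$. Adding the two cases gives
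$$\mathrm{err}\le4\mathbb E|S_A-V_A|+4\mathbb E|S_B-V_B|,$$
and the first statement follows by the triangle inequality.

As $n\to\infty$ and $\delta\to0$, the mean rating of $\mathbf c(Z)$ converges to $u$ in probability. So on the event $v<v'$, Assumption 1 gives $Z<Z'$ with probability tending to one. Thus $\epsilon\to0$.

In the scalar case, let $d=|\mathbf c(Z)-u|$, so that $\mathbb Ed\le1/(2\sqrt n)+\delta$. An error requires $|u-u'|\le2\max(d,d')$. Since $u'$ is independent of $(u,d)$, we have $\Pr[|u-u'|\le2d]\le4C\,\mathbb Ed$, and likewise for $d'$. Therefore $\epsilon\le8C\,\mathbb Ed$. ∎

### A.2 Proofs of Claims 1 and 2

By Bayes' rule, the law of $s_i$ given $Z=z$ has density $\mu_s(z)/\pi(z)$ with respect to $\nu$. Also $\int\mu_s\,d\nu=\pi$. Claim 1 follows.

In Claim 2, the same law is the frequency vector $\mathbf f$ by symmetry. Thus $\mu_a(Z)=\pi(Z)f_a/\nu(a)$ for each rating $a$, and
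$$\sum_i\frac{\mu_i}{\mu_i(Z)}=\sum_anf_a\,\frac{\nu(a)\,\mu_a}{\pi(Z)f_a}=\frac{n\,\pi}{\pi(Z)}.$$
Normalizing gives $\hat\pi=\pi$. ∎

### A.3 Recovering the Prior

Claim 1 alone does not prove convergence. The reviewers are dependent given $Z$, the weights are unbounded, and some tallies are incompatible with some signals. The next lemma handles these three difficulties.

Let $h$ now be any function from pairs of cells to $[0,1]$, and write
$$g(s)=\sum_{z'}\mu_s(z')h(Z,z'),\qquad\bar g=\int g\,d\nu=\sum_{z'}\pi(z')h(Z,z'),\qquad\ell(s)=\frac{\mu_s(Z)}{\pi(Z)}.$$
Let $\mathcal F$ be the $\sigma$-field generated by $\theta$ and all ratings. Let $\xi_i^\pm\ge0$ be random multipliers. Given $\mathcal F$, we require each to have mean $1$ and second moment $D$, and the pairs $(\xi_i^-,\xi_i^+)$ to be independent of one another and of the signals. Put
$$N_-=\frac1n\sum_i\xi_i^-\frac{g(s_i)}{\ell(s_i)},\qquad N_+=\frac1n\sum_i\xi_i^+\frac{1-g(s_i)}{\ell(s_i)},\qquad S=\frac{N_-}{N_-+N_+},$$
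with $0/0=1/2$.

Both scores have this form, with $h$ as in Definition 1 and $\bar g=G$. For the Percentile-based Score, take $\xi_i^\pm=1$. For the Single-probability Score, let $\xi_i^\pm$ be $2m$ if reviewer $i$ drew $(Z,\pm)$, and $0$ otherwise. Indeed, for such a reviewer $1/p_i-1/2$ equals $g(s_i)/\mu_i(Z)$ for sign $-$, and $(1-g(s_i))/\mu_i(Z)$ for sign $+$. Here $D=2m$.

Let $(\tilde\theta,\tilde{\mathbf f})$ be a copy of $(\theta,\mathbf f)$ that is conditionally independent given $Z$, and set $\eta^2=\mathbb E\,H^2(K_\theta,K_{\tilde\theta})$. For $\tau\in(0,\infty]$, let
$$\Gamma=\{s:k_\theta(s)\ge1/\tau\},\qquad\kappa_\tau=\mathbb E\int_\Gamma\frac{d\nu}{k_\theta}.$$

**Lemma 2.** Under Assumption 2, whenever $\kappa_\tau<\infty$,
$$\mathbb E|S-\bar g|\le2\,\mathbb E\,\nu(\Gamma^c)+\sqrt{\kappa_\tau}\left(\sqrt{2D/n}+12\sqrt{|\Sigma|/n}+4\eta\right).$$

*Proof.* Discard ratings of $\nu$-probability zero, so that $\hat w_a>0$ for all $a$. Write $k=k_\theta$. Given $\mathcal F$, the signals are independent, and $s_i$ has density $k(s)\mathbf 1\{x(s)=x_i\}/\hat w_{x_i}$. The average of these $n$ densities is
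$$r(s)=k(s)\,f_{x(s)}/\hat w_{x(s)}.$$
Clearly $\mathbb E[r\mid\theta]=k$. By symmetry among the reviewers, $\mathbb E[r\mid Z]$ is the density of $s_1$ given $Z$. So $\mathbb E[r\mid Z]=\ell$.

*Step 1: only lower deviations matter.* From $N_-=S(N_-+N_+)$ we get
$$S-\bar g=(1-S)(N_--\bar g)-S\big(N_+-(1-\bar g)\big).$$
Hence $|S-\bar g|\le|N_--\bar g|+|N_+-(1-\bar g)|$. Moreover,
$$\mathbb E[N_-\mid Z]=\int_{\ell>0}g\,d\nu\le\bar g.$$
It follows that $\mathbb E|N_--\bar g|\le2\,\mathbb E(\bar g-N_-)_+$. The same holds for $N_+$ with $1-g$ in place of $g$.

*Step 2: truncation.* Let $b=\max(\ell,k)$. Define $N^\flat\le N_-$ by replacing $1/\ell$ with $\mathbf 1_\Gamma/b$ in the definition of $N_-$. By conditional independence,
$$M:=\mathbb E[N^\flat\mid\mathcal F]=\int_\Gamma\frac{gr}b\,d\nu,\qquad\operatorname{Var}(N^\flat\mid\mathcal F)\le\frac Dn\int_\Gamma\frac{g^2r}{k^2}\,d\nu.$$
Since $2\,\mathbb E(M-N^\flat)_+=\mathbb E|N^\flat-M|$, we obtain
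$$2\,\mathbb E(\bar g-N_-)_+\le2\,\mathbb E\int g\,\big[\mathbf 1_{\Gamma^c}+\mathbf 1_\Gamma(1-r/b)_+\big]\,d\nu+\left(\frac Dn\,\mathbb E\int_\Gamma\frac{g^2r}{k^2}\,d\nu\right)^{1/2}.$$
Add the corresponding bound for $N_+$. Using $g^2+(1-g)^2\le1$ and $\mathbb E[r\mid\theta]=k$, we get
$$\mathbb E|S-\bar g|\le2\,\mathbb E\,\nu(\Gamma^c)+2\,\mathbb E\int_\Gamma(1-r/b)_+\,d\nu+\sqrt{2D\kappa_\tau/n}.\tag{3}$$

*Step 3: the bias.* Since $b\ge k$,
$$(1-r/b)_+\le2\big(1-\sqrt{r/b}\big)_+\le\frac{2\big(|\sqrt\ell-\sqrt r|+|\sqrt k-\sqrt r|\big)}{\sqrt k}.$$
Write $\|X\|_2=(\mathbb EX^2)^{1/2}$. By Cauchy–Schwarz,
$$\mathbb E\int_\Gamma(1-r/b)_+\,d\nu\le2\sqrt{\kappa_\tau}\,\big(\|H(r,\ell)\|_2+\|H(r,k)\|_2\big).\tag{4}$$
Next,
$$H^2(r,k)=\sum_a\big(\sqrt{f_a}-\sqrt{\hat w_a}\big)^2\le\sum_a\frac{(f_a-\hat w_a)^2}{\hat w_a}.$$
The right side has expectation at most $|\Sigma|/n$. So $\|H(r,k)\|_2\le\sqrt{|\Sigma|/n}$.

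Let $\tilde r$ be the density $r$ built from $(\tilde\theta,\tilde{\mathbf f})$. Then $\ell=\mathbb E[\tilde r\mid\mathcal F]$, and $H^2$ is convex in each argument. Jensen's inequality and the triangle inequality give
$$\|H(r,\ell)\|_2\le\|H(r,\tilde r)\|_2\le2\sqrt{|\Sigma|/n}+\eta.$$
Substitute these two bounds into (4), and then into (3). ∎

### A.4 Proofs of Theorems 1 and 2 and the Corollaries

By Assumption 3, $\sqrt{k_\theta}=\Phi(\mathbf y)$ for a measurable map $\Phi$ into the unit sphere of $L^2(\nu)$. We use the following fact about square-integrable variables in a Hilbert space. If $X$ and $\tilde X$ are conditionally i.i.d. given $Z$, then for every function $\psi$,
$$\mathbb E\|X-\tilde X\|^2=2\,\mathbb E\|X-\mathbb E[X\mid Z]\|^2\le2\,\mathbb E\|X-\psi(Z)\|^2.\tag{5}$$

*Proof of Theorem 1.* Let $\Psi$ be a bounded continuous map into $L^2(\nu)$. Since $\mathbf c(Z)\to\mathbf y$ in probability, (5) gives
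$$\limsup\eta^2\le2\limsup\mathbb E\|\Phi(\mathbf y)-\Psi(\mathbf c(Z))\|^2=2\,\mathbb E\|\Phi(\mathbf y)-\Psi(\mathbf y)\|^2.$$
Bounded continuous maps are dense among square-integrable ones, so $\eta\to0$.

For finite $\tau$ we have $\kappa_\tau\le\tau$, and $D/n\to0$ by hypothesis. Lemma 2 therefore gives
$$\limsup\mathbb E|S-\bar g|\le2\,\mathbb E\,\nu(\Gamma^c).$$
The right side tends to zero as $\tau\to\infty$, because $k_\theta>0$. Thus $\mathbb E|S-\bar g|\to0$, uniformly over $h$. Lemma 1 completes the proof. ∎

*Proof of Theorem 2.* Apply (5) to $X=\mathbf y$ and use (1):
$$\eta\le\sqrt2\,\Lambda\,\big(\mathbb E\|\mathbf y-\mathbf c(Z)\|^2\big)^{1/2}\le\sqrt2\,\Lambda\,(n^{-1/2}+\delta).$$
Now apply Lemma 2 with $\tau=\infty$, note that $4\sqrt2<6$, and apply Lemma 1. ∎

*Proof of Corollary 1.* Combine Theorem 2 with the last bound of Lemma 1. Use $\kappa\ge1$, and $\delta=1/(2m)$ for $m$ equal bins. ∎

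*Proof of Corollary 2.* The vectors $\hat{\mathbf w}(\theta)$ are distinct, so Assumption 3 holds. For each answer $a$, take $h(\mathbf f,\mathbf f')=\mathbf 1\{f'_a>f_a+n^{-1/4}\}$. The proof of Theorem 1 shows, without using Assumption 1, that the quantity being minimized differs from $\bar g$ by $o(1)$ in probability. Frequencies fluctuate on the scale $n^{-1/2}$, so
$$\bar g\to Q\{\theta':\hat w_a(\theta')>\hat w_a(\theta)\}$$
in probability. This limit is zero if $a=\theta$, and at least $Q(a)>0$ otherwise. ∎

### A.5 Proofs of Theorems 3 and 4

Fix the environment of paper B to have identical reviewers and $u=\frac14+\frac v2$. It lies in $\mathcal R(2)$. For paper A we construct two environments, labeled $+$ and $-$. In them $u$ has density $\rho_\pm$ and distribution function $F_\pm$, and the quality is $v=F_\pm(u)$.

**Lemma 3.** Suppose that for each $u$ in a set $J$, the two laws of A's reports given $u$ are within total variation distance $d$. Then in at least one of the two environments,
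$$\mathrm{err}\ge\frac{1-d}2\int_J\min(\rho_+,\rho_-)\,|F_+-F_-|\,du.$$

*Proof.* Fix $u\in J$ and a value of $v_B$ strictly between $F_+(u)$ and $F_-(u)$. The correct rankings in the two environments are opposite. So the two conditional error probabilities sum to at least $1-d$. Integrate over the uniform $v_B$ and over $u$, and average the two environments. ∎

In both constructions $u\in[\frac14,\frac34]$. On this interval, the Hellinger distance between Bernoulli$(u)$ and Bernoulli$(u')$ is at most $2|u-u'|$.

*Proof of Theorem 3.* Put
$$\gamma=\frac{12}\kappa\le\frac14,\qquad\zeta=\min\left\{\frac18,\frac1{20\sqrt{n\gamma}}\right\}.$$
A paper is either *low*, with $u$ uniform on $[\frac14,\frac38]$, or *high*, with $u$ uniform on $[\frac58,\frac34]$. A signal consists of a Bernoulli$(u)$ rating and a binary cue. These are independent given $u$, and the law of the cue depends only on whether the paper is low.

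We specify that law through the joint distribution of one cue and the paper's type. In environment $\pm$, the cue is $0$ with probability $\frac12\pm\zeta$. In both environments, the paper is low with probability $1-\gamma$ given cue $0$, and with probability $\gamma$ given cue $1$. The prior probability of a low paper is then
$$\beta_\pm=\tfrac12\pm\zeta(1-2\gamma)\in[\tfrac38,\tfrac58].$$

Both environments lie in $\mathcal R(\kappa)$:

- The density of $u$ is at most $5$.
- Each cue has probability at least $\gamma/3$ in every state, so each signal has probability at least $\gamma/12$. Hence $\int d\nu/k_\theta=\sum_s\nu(s)^2/K_\theta(s)\le\kappa$.
- The Hellinger bound holds within each interval. Across the intervals, $H\le\sqrt2\le6|u-u'|$.

A reviewer's posterior on $u$, given her rating and cue, is the same in both environments. So is her belief about the others' ratings. Her report is therefore the same function of her signal in both.

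For a low paper, the ratings have the same law in both environments, and a cue equals $1$ with probability $a_\pm=\gamma(\frac12\mp\zeta)/\beta_\pm$. These probabilities satisfy
$$\gamma(1-4\zeta)\le a_+\le\gamma\le a_-\le\gamma(1+6\zeta)\le\tfrac12.$$
The Kullback–Leibler divergence per cue is at most
$$\frac{(a_--a_+)^2}{a_-(1-a_-)}\le200\gamma\zeta^2.$$
By Pinsker's inequality, the laws of the $n$ signals are within total variation distance $10\zeta\sqrt{n\gamma}\le\frac12$.

Apply Lemma 3 with $J=[\frac14,\frac38]$. On $J$ we have $\min(\rho_+,\rho_-)\ge3$ and $|F_+-F_-|\ge8\zeta(u-\frac14)$. Hence $\mathrm{err}\ge3\zeta/64$. Since $\zeta\ge\frac1{70}\min\{1,\sqrt{\kappa/n}\}$, the theorem follows. ∎

*Proof of Theorem 4.* We use the Hobby–Rice theorem [20]. For any $N$ integrable real functions on an interval, there is a function $\sigma$ with values $\pm1$, constant on each of at most $N+1$ subintervals, that is orthogonal to all of them.

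Let each signal be just the rating, so that $K_u(1)=u$ and $K_u(0)=1-u$. Start from the reference environment in which $u$ has density $\rho_0=2$ on $[\frac14,\frac34]$. By induction on the question, a reviewer's answers there depend only on her rating. Call them the reference answers.

Let $\phi_{j,a}(u)$ be the expectation of the function in question $j$, given $u$ and the reviewer's own rating $a$, when all earlier answers are the reference answers. Under any density $\rho$ for which the earlier answers are the reference answers, her answer to question $j$ is
$$\frac{\int\phi_{j,a}(u)K_u(a)\rho(u)\,du}{\int K_u(a)\rho(u)\,du}.\tag{6}$$

Choose $\sigma$ orthogonal to the $2m+2$ functions $K_u(a)$ and $\phi_{j,a}(u)K_u(a)$, for $a\in\{0,1\}$ and $j\le m$. Put $\rho_\pm=2\pm\sigma$. Since $K_u(0)+K_u(1)=1$, these are probability densities. They take values in $[1,3]$ and have mean $\frac12$. Thus $\int d\nu/k_\theta=1/(4u(1-u))\le2$, and both environments lie in $\mathcal R(2)$.

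By (6) and induction on $j$, all answers in both environments are the reference answers. So the reports have the same law given $u$, and Lemma 3 applies with $d=0$ and $J=[\frac14,\frac34]$.

The function $F_+-F_-$ has constant slope $2$ or $-2$ on each of at most $2m+3$ intervals, whose lengths $l_1,l_2,\dots$ sum to $\frac12$. Therefore
$$\int|F_+-F_-|\,du\ge\sum_t\frac{l_t^2}2\ge\frac1{8(2m+3)}.$$
Since $\min(\rho_+,\rho_-)\ge1$, Lemma 3 gives the claim. ∎

### A.6 Proof of Theorem 5

The acceptance probability $u\in(0,1)$ is an affine function of $w$ with positive slope. Let $q$ and $\varsigma^2>0$ be its prior mean and variance. A signal is a pair $s=(\mathbf M,x)$, and
$$k_w(s)=\frac{(1-w)M_{0,x}+wM_{1,x}}{\Pr[x\mid\mathbf M]}\ge\min(w,1-w).$$
This density is affine in $u$ and has prior mean one. So $k_w(s)=1+t(s)(u-q)$, where $t(s)\ge0$ if $x=1$ and $t(s)\le0$ if $x=0$. The prediction is $p=\mathbb E[u\,k_w(s)]=q+t(s)\varsigma^2\in(0,1)$. Consequently
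$$k_w(s)=1+\beta^*(p-q),\qquad\text{where }\beta^*=\frac{u-q}{\varsigma^2},$$
and
$$(x-p)(p-q)>0\quad\text{whenever }p\ne q.\tag{7}$$
We also have
$$\int x\,d\nu=\int p\,d\nu=q,\qquad\int xp\,d\nu=\mathbb Eu^2=q^2+\varsigma^2.\tag{8}$$

Fix $w$. By (8), $p$ has $\nu$-mean $q$ and is not $\nu$-almost surely constant. Since $k_w>0$, almost surely the panel eventually contains predictions on both sides of $q$. Any affine $L$ that is positive at all $p_i$ is then positive at $q$, and can be scaled to $L(p)=1+\beta(p-q)$.

The values of $\beta$ for which all $L(p_i)$ are positive form an interval. On it, define
$$\Psi_n(\beta)=\frac1n\sum_i\frac{x_i-p_i}{1+\beta(p_i-q)}.$$
By (7), $\Psi_n'<0$, so there is at most one root.

For $|\beta-\beta^*|\le\frac12\min(w,1-w)$, all denominators are at least $\frac12\min(w,1-w)$. On this neighborhood, the expectation $\Psi$ of $\Psi_n$ given $w$ is strictly decreasing by (7). Also $\Psi(\beta^*)=\int(x-p)\,d\nu=0$ by (8). Apply the strong law of large numbers at rational points on both sides of $\beta^*$. It shows that, almost surely, a root $\beta_n$ eventually exists and $\beta_n\to\beta^*$.

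Hence $1/(1+\beta_n(p-q))$ converges to $1/k_w(s)$ uniformly in $s$. By the strong law again, $\sum_i\omega_i\psi(s_i)\to\int\psi\,d\nu$ for each bounded $\psi$. With (8), this gives $\hat q\to q$ and $\sum_i\omega_ix_ip_i-\hat q^2\to\varsigma^2$. Finally $\bar x\to u$, so the score converges to
$$\frac{u-q}\varsigma=\frac{w-\mathbb Ew}{\sqrt{\operatorname{Var}w}}.$$
∎
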